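\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathrm H}
\newcommand{\II}{\mathrm I}
\newcommand{\hh}{\mathrm h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\inv}{^{-1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\cost}{cost}
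\DeclareMathOperator{\SL}{SL}

\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newenvironment{cproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\title{On approximability and rich ergodicity of\\ measure-preserving equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for every real $c\geq 1$ there is an ergodic probability measure-preserving equivalence relation with cost $c$ and first $\ell^2$-Betti number $c-1$ which is non-approximable in the sense of Gaboriau and Tucker-Drob. More generally, after passing to a class-bijective extension, any ergodic relation of finite cost can be enlarged to a non-approximable one without changing its cost or its $\ell^2$-Betti numbers. We also obtain finitely presented groups with arbitrarily large first $\ell^2$-Betti number whose Bernoulli shift is non-approximable. We finally answer two questions of Dai on Kechris' notion of rich ergodicity: a non-hyperfinite ergodic relation can be approximable without being richly ergodic, and richly ergodic without having a strongly increasing exhaustion.
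\end{abstract}

\section{Introduction}

A basic way of studying a probability measure-preserving (p.m.p.) countable equivalence relation $\cR$ is to write it as an increasing union of subequivalence relations $\cR_n$. Gaboriau and Tucker-Drob \cite{GT} call such an exhaustion \emph{trivial} if some $\cR_n$ agrees with $\cR$ on a set of positive measure, and call $\cR$ \emph{non-approximable} if it has only trivial exhaustions. Their examples come from property (T), from relative property (T), and from groups with large commuting subgroups. On the other hand, ergodic relations which are not strongly ergodic are approximable, and so are free products of aperiodic relations.

Approximability is closely tied to Kechris' Polish space $\Sub(\cR)$ of subequivalence relations of $\cR$. An ergodic relation is \emph{richly ergodic} when its ergodic subequivalence relations are dense, or equivalently generic, in this space. Kechris asks which relations have this property \cite[Problem 11.1]{Kec}. Say that an exhaustion $(\cR_n)$ is \emph{strongly increasing} if each $\cR_n$ is freely independent from the orbit relation of some ergodic element of the full group $[\cR]$. By \cite[Prop.~11.3 and 11.4]{Kec}, for ergodic $\cR$ we have
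\begin{equation}\label{eq: implications}
\text{strongly increasing exhaustion}\ \Longrightarrow\ \text{richly ergodic}\ \Longrightarrow\ \text{approximable}.
\end{equation}
Dai recently proved that all ergodic treeable relations are richly ergodic \cite[Thm.~1.1]{Dai}. He asks whether the converses of the two implications in \eqref{eq: implications} can fail for non-hyperfinite relations \cite[Questions 5.5 and 5.6]{Dai}.

These results raise a third question. Dai's proof uses the spare edges that a treeing of cost greater than $1$ provides, while as far as we know, the aperiodic non-approximable relations in the literature all have vanishing first $\ell^2$-Betti number $\beta_1$. Is a relation with $\beta_1>0$ always approximable? We settle all three questions, starting with this last one.

\begin{theoremi}[see Thm.~\ref{thm: main}]\label{thmi: main}
Let $\cR$ be an ergodic p.m.p.\ equivalence relation of finite cost. There are an ergodic class-bijective extension $\widetilde\cR$ of $\cR$ and a non-approximable p.m.p.\ equivalence relation $\cE\supseteq\widetilde\cR$ such that
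\[
\cost(\cE)=\cost(\widetilde\cR)\leq\cost(\cR)\quad\text{ and }\quad \beta_n(\cE)=\beta_n(\cR)\ \text{ for all }n\geq 0.
\]
\end{theoremi}

\begin{corollaryi}[see Cor.~\ref{cor: all costs}]\label{cori: all costs}
For every real $c\geq 1$, there is an ergodic non-approximable p.m.p.\ equivalence relation $\cE$ with $\cost(\cE)=1+\beta_1(\cE)=c$.
\end{corollaryi}

This range is optimal, since ergodic relations of infinite cost are approximable. The relation we construct has the same cost and $\ell^2$-Betti numbers as a treeable one, yet it is not richly ergodic. So although we do not characterize rich ergodicity, we see that no characterization can be given in terms of these invariants.

The relation $\cE$ is obtained by amalgamating with two actions of $\SL_3(\Z)$, each time over an ergodic hyperfinite subrelation, which affects neither the cost nor the $\ell^2$-Betti numbers. By property (T), a subequivalence relation $\cS$ which is close to $\cE$ contains both actions on a large set. It can still miss a set of small measure $\delta$ among the edges of a graphing of $\widetilde\cR$, and the second hyperfinite relation is designed to detect this. It is built as a dyadic tower, whose $n$-th level is glued along random words with $5^n$ generating edges. When $5^n\delta$ is a small constant, a definite proportion of these words cross exactly one missing edge, so that their endpoints are not $\cS$-equivalent. The difficulty is that $\cS$ is chosen after the words. However, the missing edges have entropy of order $\delta\log(1/\delta)$, which is much less than the measure $2^{-n}$ of the $n$-th level. They thus carry almost no information about the words of that level.

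If one does not ask for equality between $\cost-1$ and $\beta_1$, a single word is enough, and one gets actions of finitely presented groups.

\begin{theoremi}[see Thm.~\ref{thm: groups}]\label{thmi: groups}
There are finitely presented groups $\Gamma$ with arbitrarily large first $\ell^2$-Betti number such that the orbit relation of the Bernoulli shift on $[0,1]^\Gamma$ is non-approximable.
\end{theoremi}

Our last result answers Dai's questions. The wreath product $\cR^\wr$ of a relation $\cR$ on $X$ is the relation on $X^\N$ generated by the finitely supported permutations of the coordinates together with $\cR$ acting on one coordinate at a time.

\begin{theoremi}[see Thm.~\ref{thm: product} and \ref{thm: wreath}]\label{thmi: Dai}
Let $\cR$ be the orbit relation of the Bernoulli shift of $\SL_3(\Z)$, and let $\cQ$ be the ergodic hyperfinite p.m.p.\ equivalence relation. The relations $\cR\times\cQ$ and $\cR^\wr$ are ergodic and non-hyperfinite, and:
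\begin{enumerate}[(i)]
\item $\cR\times\cQ$ is approximable but not richly ergodic;
\item $\cR^\wr$ is richly ergodic but has no strongly increasing exhaustion.
\end{enumerate}
\end{theoremi}

Let us say where our tools come from. The way we use property (T) is due to Ioana, Kechris and Tsankov \cite{IKT}, and we combine it with the window trick of Gaboriau and Tucker-Drob \cite{GT}. Our information inequality is proved by the finite model method behind Bowen's sofic entropy \cite{BowSofic}. Using random checks of many lengths, so that some of them involve a single unknown, is a familiar idea in coding theory \cite{Luby}. The closest earlier argument to that of Theorem~\ref{thmi: groups} is the one of Bursics, Greb\'ik and Vidny\'anszky \cite{BGV}, who apply an entropy inequality to the prefixes of a word in order to show that subgraphings need not approximate the cost. An amalgam with a free group also appears in the recent counterexample to the fixed price problem \cite{OAI}, and general results on the thinness of small subsets of Bernoulli shifts were obtained by Fr\k{a}czyk \cite{Fra}.

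One aspect of our main result that we do not know how to improve is the following.

\begin{question}
Can one take $\widetilde\cR=\cR$ in Theorem~\ref{thmi: main}?
\end{question}

The paper is organized as follows. Section~\ref{sec: prelim} collects what we need on subequivalence relations, amalgams and entropy. Section~\ref{sec: groups} contains the short proof of Theorem~\ref{thmi: groups}, and Section~\ref{sec: main} that of Theorem~\ref{thmi: main}. Theorem~\ref{thmi: Dai} is proved in Section~\ref{sec: rich}, which only depends on Section~\ref{sec: sub}.

\section{Preliminaries}\label{sec: prelim}

Equivalence relations are always countable, Borel and p.m.p., on standard atomless probability spaces, and null sets are ignored. We write $[\cR]$ and $[[\cR]]$ for the full group and the pseudo full group of $\cR$, $\cR\res A$ for its restriction to a set $A$, and $\Delta$ for the equality relation. The orbit relation of an action of $\Gamma$ is denoted by $\cR_\Gamma$. The Bernoulli shift on $[0,1]^\Gamma$ is given by $(\gamma k)(\gamma')=k(\gamma'\gamma)$. Throughout the paper,
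\[
\Lambda=\SL_3(\Z).
\]

We use the following facts from \cite{Dye} freely. If $\cR$ is ergodic, any two sets of equal measure are the domain and range of an element of $[[\cR]]$, and $[\cR]$ contains an ergodic transformation. Ergodic transformations generate hyperfinite relations, and all ergodic hyperfinite relations are isomorphic.

\subsection{The space of subequivalence relations}\label{sec: sub}

Let $\cR$ be a relation on $(X,\mu)$. For $T\in[\cR]$ and $\cS\in\Sub(\cR)$, put
\[
A_T(\cS)=\{x\in X\colon (x,Tx)\in\cS\}.
\]
In Kechris' Polish topology \cite[Chap.~4]{Kec}, we have $\cS_n\to\cS$ iff $\mu(A_T(\cS_n)\bigtriangleup A_T(\cS))\to0$ for all $T\in[\cR]$. An increasing sequence converges to its union.

We will prove non-approximability in a stronger form, which is expressed through Le Ma\^itre's uniform metric $d_u(\cS,\cT)=\inf\{\mu(X\setminus A)\colon \cS\res A=\cT\res A\}$, see \cite[Sec.~5]{LM}.

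\begin{definition}
A relation $\cR$ is \textbf{metrically isolated} if $\cS_n\to\cR$ in $\Sub(\cR)$ implies $d_u(\cS_n,\cR)\to0$.
\end{definition}

Metrically isolated relations are clearly non-approximable. The next lemma is contained in \cite{IKT}, and we recall its proof.

\begin{lemma}\label{lem: T}
Let a countable group $\Gamma$ with property (T) act on $(X,\mu)$, preserving $\mu$. Let $\cS_n$ be relations on $X$ such that $\mu(A_\gamma(\cS_n))\to1$ for all $\gamma\in\Gamma$. Then there are sets $Y_n$ with $\mu(Y_n)\to1$ and $\cR_\Gamma\res Y_n\subseteq\cS_n$.
\end{lemma}

\begin{proof}
We may assume $\cS_n\subseteq\cR_\Gamma$. Let $\Gamma$ act on $\int_X^\oplus\ell^2(\Gamma x/\cS_n)\,d\mu(x)$ by $(\gamma\xi)(x)=\xi(\gamma\inv x)$, and let $\xi_n(x)$ be the Dirac mass at the $\cS_n$-class of $x$. Then $\|\gamma\xi_n-\xi_n\|^2=2-2\mu(A_\gamma(\cS_n))\to0$. By property (T), there are invariant vectors $\eta_n$ with $\|\xi_n-\eta_n\|\to0$. Let $Y_n=\{x\colon\|\xi_n(x)-\eta_n(x)\|<1/2\}$, so that $\mu(Y_n)\to1$. If $x,y\in Y_n$ are in the same orbit, then $\eta_n(x)=\eta_n(y)$, so $\|\xi_n(x)-\xi_n(y)\|<1$ and $(x,y)\in\cS_n$.
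\end{proof}

Here is the window trick from \cite{GT}, in the form we need.

\begin{lemma}\label{lem: window}
Let $\cB\subseteq\cR$ be ergodic and let $\cS_n\to\cR$. Suppose that $Y_n$ are non-null sets with $\mu(Y_n)\to1$ and $\cB\res Y_n\subseteq\cS_n$. Then there are $\cS_n'\in\Sub(\cR)$ such that $\cB\subseteq\cS_n'$, $\cS'_n\res Y_n=\cS_n\res Y_n$ and $\cS_n'\to\cR$.
\end{lemma}

\begin{proof}
By ergodicity there is a Borel map $\phi_n\colon X\to Y_n$ which is the identity on $Y_n$ and whose graph lies in $\cB$. Let $\cS_n'=\{(x,y)\colon(\phi_n(x),\phi_n(y))\in\cS_n\}$. The first two properties are immediate. The third holds because $A_T(\cS_n')$ contains $A_T(\cS_n)\cap Y_n\cap T\inv Y_n$.
\end{proof}

\subsection{Amalgamated free products}\label{sec: amalgams}

A relation $\cR'$ on $X'$ is a \textbf{class-bijective extension} of $\cR$ if it comes with a measure-preserving map $X'\to X$ taking each $\cR'$-class bijectively onto an $\cR$-class. Subequivalence relations of $\cR$ and elements of $[[\cR]]$ then lift canonically to $X'$. We have $\cost(\cR')\leq\cost(\cR)$ because graphings lift, and $\beta_n(\cR')=\beta_n(\cR)$ for all $n$ \cite{Gab02}.

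Given $\cC\subseteq\cP\cap\cQ$, we write $\cR=\cP*_\cC\cQ$ when $\cP$ and $\cQ$ generate $\cR$ and every non-empty closed path whose steps are alternately in $\cP$ and $\cQ$ has a step in $\cC$. Such a decomposition lifts to any class-bijective extension of $\cR$.

\begin{lemma}\label{lem: invariants}
Let $\cR=\cP*_\cC\cQ$, where $\cP$ has finite cost, $\cC$ is aperiodic and hyperfinite, and $\cQ$ comes from a free action of $\Lambda$. Then $\cost(\cR)=\cost(\cP)$, and $\beta_n(\cR)=\beta_n(\cP)$ for all $n$.
\end{lemma}

\begin{proof}
For an amalgam of two relations of finite cost over a hyperfinite one, Gaboriau's formula \cite[Thm.~IV.15]{Gab00} reads $\cost(\cR)=\cost(\cP)+\cost(\cQ)-\cost(\cC)$. Here $\cost(\cC)=1$, and $\cost(\cQ)=1$ because $\Lambda$ has fixed price $1$ \cite{Gab00}.

All $\ell^2$-Betti numbers of $\cC$ and $\cQ$ vanish \cite{Bor,Gab02}, so the second statement follows from the usual Mayer--Vietoris argument, which goes as follows. For $\cS\subseteq\cR$, let $\Sigma_\cS$ be the $\cR$-complex whose fiber at $x$ has vertex set $[x]_\cR$ and whose simplices are the finite subsets of $\cS$-classes. It is induced from a contractible $\cS$-complex, so its $\ell^2$-Betti numbers are those of $\cS$ \cite{Gab02}. We have $\Sigma_\cP\cap\Sigma_\cQ=\Sigma_\cC$. Each fiber of $\Sigma=\Sigma_\cP\cup\Sigma_\cQ$ is covered by the full simplices on its $\cP$-classes and $\cQ$-classes, and the nerve of this cover is a tree. Hence $\Sigma$ is contractible and computes the numbers $\beta_n(\cR)$.

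Exhaust $\Sigma$ by uniformly locally bounded subcomplexes $\Sigma_i$. The decomposition of $\Sigma_i$ into $\Sigma_i\cap\Sigma_\cP$ and $\Sigma_i\cap\Sigma_\cQ$ gives a long exact sequence in unreduced $\ell^2$-homology, and the direct limit of these sequences is exact. By \cite[Thm.~6.13]{Luck}, the dimensions of its terms are the $\ell^2$-Betti numbers of the four complexes. Additivity of dimension now gives $\beta_n(\cR)=\beta_n(\cP)$.
\end{proof}

Any two relations $\cP,\cQ$ on $X$ with a common subequivalence relation $\cC$ can be amalgamated after passing to an extension. We recall this standard construction, see \cite{Kos} for amalgams of groupoids and \cite[Sec.~2.K]{BT} for Bernoulli extensions.

Consider the finite paths in $X$ each of whose steps is labelled by $\cP$ or $\cQ$ and belongs to its label. We identify two paths if they differ by merging consecutive steps with the same label, relabelling steps which lie in $\cC$, and deleting stationary steps. This defines a discrete p.m.p.\ groupoid $\cG$ containing $\cP$ and $\cQ$. By the normal form theorem, a non-empty path with alternating labels and no step in $\cC$ is not a unit of $\cG$. Let $\cG_x$ be the set of arrows with source $x$, and let
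\[
X'=\{(x,\eta)\colon x\in X,\ \eta\in[0,1]^{\cG_x}\},
\]
with product Lebesgue measure on the fibers. An arrow $e$ from $x$ to $y$ acts by $(x,\eta)\mapsto(y,\eta(\,\cdot\,e))$. This action preserves the measure, and it is free because $\eta$ is almost surely injective. Its orbit relation is therefore $\cP'*_{\cC'}\cQ'$, where $\cP',\cQ',\cC'$ are class-bijective extensions of $\cP,\cQ,\cC$. We call it the \textbf{Bernoulli amalgam} of $\cP$ and $\cQ$ over $\cC$.

Let $G$ be a countable group with a homomorphism to the abstract free product $[\cP]*[\cQ]$. Each $\gamma\in G$ and $x\in X$ then determine an arrow $\gamma_x$ from $x$ to $\gamma x$, so $G$ acts on $X'$. We say that $G$ is \textbf{in free position} if $\gamma_x$ is almost never a unit when $\gamma\neq1$. This holds in particular for subgroups of $[\cP]$ or $[\cQ]$ which act freely on $X$.

\begin{lemma}\label{lem: free position}
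If $G$ is in free position, then $X'$ is isomorphic over $X$ to the product $G$-space $X\times[0,1]^G$. Moreover, ergodic subequivalence relations of $\cP$ or $\cQ$ have ergodic lifts to $X'$.
\end{lemma}

\begin{proof}
Let $G$ act on $\cG$ by $\gamma\cdot e=e\,\gamma_x\inv$ for $e\in\cG_x$. This action is free, and it preserves the fibers of the range map, which are countable. So it has a Borel transversal $\cT$, which we can take to contain the units. Writing $\cT_x=\cT\cap\cG_x$, we get
\[
\cG_x=\bigsqcup_{\gamma\in G}\cT_{\gamma x}\,\gamma_x .
\]
As $\cT_x\neq\emptyset$, we can identify the probability spaces $[0,1]^{\cT_x}$ and $[0,1]$, measurably in $x$. Let $\kappa(x,\eta)\in[0,1]$ correspond to the restriction of $\eta$ to $\cT_x$. Then $(x,\eta)\mapsto\big(x,(\kappa(\gamma(x,\eta)))_{\gamma\in G}\big)$ is the desired isomorphism.

In particular, an ergodic element of $[\cP]$ or $[\cQ]$ lifts to its product with a Bernoulli shift, which is ergodic. This gives the last statement.
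\end{proof}

\subsection{Entropy}

We denote Shannon entropy by $\HH$ and mutual information by $\II$, using natural logarithms, and we let $\hh(t)=-t\log t-(1-t)\log(1-t)$. Pinsker's inequality bounds the total variation distance between two probability measures by $\sqrt{D/2}$, where $D$ is their Kullback--Leibler divergence. In the next section we also use the following inequality of Bowen \cite{BowF}, see also \cite[Sec.~3]{BGV}.

\begin{theorem}[Bowen]\label{thm: Bowen}
Let $G$ be the free group with basis $s_1,\dots,s_k$, and let $\chi$ be a measurable function on $[0,1]^G$ with finitely many values. Then $\sum_{i=1}^k\II(\chi;\chi\circ s_i)\leq\HH(\chi)$.
\end{theorem}

\section{Non-approximable Bernoulli shifts}\label{sec: groups}

Fix $r\geq2$ and let $F$ be the free group with basis $t_1,\dots,t_r,p_2,\dots,p_{3r}$. Put $p_1=p_{3r+1}=1$ and extend the sequence $(t_i)$ periodically by $t_{i+r}=t_i$. Let $J\leq F$ be generated by the elements
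\[
b_i=p_{i+1}p_i\inv t_i\inv,\qquad 1\leq i\leq 3r.
\]
Since $J$ is free, we can embed it in $\Lambda$ and form the amalgam $\Gamma=F*_J\Lambda$.

\begin{theorem}\label{thm: groups}
The group $\Gamma$ is finitely presented, $\beta_1(\Gamma)\geq r-1$, and the orbit relation of its Bernoulli shift on $[0,1]^\Gamma$ is metrically isolated.
\end{theorem}

\begin{proof}
Finite presentability is clear. By the Mayer--Vietoris sequence,
\[
\beta_1(\Gamma)\geq\beta_1(F)-\beta_1(J)\geq(4r-2)-(3r-1)=r-1.
\]

Let $\cS\in\Sub(\cR_\Gamma)$ contain $\cR_\Lambda$. Let $Z_i$ be the complement of $A_{t_i}(\cS)$ and let $\delta=\sum_{i=1}^r\mu(Z_i)$. We show that $\delta$ cannot be both positive and small. Define $\chi=(\chi_i)_{1\leq i\leq3r}$ by $\chi_i(x)=1_{Z_i}(p_ix)$. In the closed path
\[
x=p_1x,\ t_1p_1x,\ p_2x,\ t_2p_2x,\ \dots,\ p_{3r+1}x=x,
\]
the steps given by the $b_i$ lie in $\cS$, and the step from $p_ix$ to $t_ip_ix$ lies outside $\cS$ iff $\chi_i(x)=1$. A closed path cannot have exactly one step outside an equivalence relation, so $\sum_i\chi_i$ never equals $1$. Its integral is $3\delta$, hence $\pi:=\mu(\chi\neq0)\leq3\delta/2$. As $\delta\to0$, we get
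\[
\HH(\chi)\leq\hh(\pi)+3r\pi\log2\leq\tfrac32\,\delta\log(1/\delta)+O(\delta),
\]
where the implied constant depends only on $r$.

For $1\leq i\leq2r$, let $s_i=p_{i+r}\inv p_i$. These elements are linearly independent in the abelianization of $F$, so they form a basis of a free subgroup, whose action on $[0,1]^\Gamma$ is again a Bernoulli shift. Since $\chi_{i+r}\circ s_i=\chi_i$, we have $\II(\chi;\chi\circ s_i)\geq\HH(\chi_i)=\hh(\mu(Z_i))$. Theorem~\ref{thm: Bowen} yields
\[
\HH(\chi)\geq2\sum_{i=1}^r\hh(\mu(Z_i))\geq2\delta\log(1/\delta).
\]
The two estimates are incompatible for small positive $\delta$.

As $\Gamma$ is generated by $\Lambda$ and the $t_i$, this shows that $\cR_\Gamma$ is isolated among its subequivalence relations containing $\cR_\Lambda$. Now let $\cS_n\to\cR_\Gamma$. Apply Lemma~\ref{lem: T} to $\Lambda$, and then Lemma~\ref{lem: window} to the ergodic relation $\cB=\cR_\Lambda$. For large $n$ we must have $\cS_n'=\cR_\Gamma$, so $\cS_n\res Y_n=\cR_\Gamma\res Y_n$.
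\end{proof}

\section{Non-approximable relations with prescribed cost}\label{sec: main}

\subsection{An information inequality}

The following lemma says that a process of small entropy knows little about any one coordinate of a Bernoulli shift, even when it is observed along the whole orbit.

\begin{lemma}\label{lem: information}
Let $G$ be a finitely generated free group with a p.m.p.\ action on $Y_0$, and consider the product action on $Y=Y_0\times[0,1]^G$. Let $\omega(x,k)$ be a countably valued function of $k(1)$, and let $\xi$ be any measurable function on $Y$ with finitely many values. Then
\[
\II\big(\omega;(\xi\circ\gamma)_{\gamma\in G}\big)\leq\HH(\xi).
\]
\end{lemma}

\begin{proof}
By monotone approximation, it suffices to bound $\II(\omega;(\xi\circ\gamma)_{\gamma\in K})$ when $\omega$ has finitely many values and $K\ni1$ is a finite subset of $G$. Both sides are then continuous functions of the joint law of $\omega$ and $(\xi\circ\gamma)_{\gamma\in K}$. We may therefore also assume that
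\[
\xi(x,k)=\Xi\big(P(x),(k(\gamma))_{\gamma\in L}\big),
\]
where $P$ has finitely many values and $L\ni1$ is finite. The joint law now depends on the action on $Y_0$ only through the law of $(P(\gamma x))_{\gamma\in K}$, and does so continuously.

Identify $Y_0$ with $[0,1]$. Approximate $P$ by a dyadic step function, and approximate each free generator of $G$ in the weak topology by a permutation of dyadic intervals. This gives an action of $G$ on a finite set $V$ and a function $P'$ on $V$ such that, for $o$ uniform in $V$, the law of $(P'(\gamma o))_{\gamma\in K}$ is as close as we like to that of $(P(\gamma x))_{\gamma\in K}$. Replacing $V$ by its product with a suitable finite quotient of $G$, we can assume that $\gamma\mapsto\gamma v$ is injective on $LK$ for every $v\in V$.

Let $(k_v)_{v\in V}$ be independent and uniform in $[0,1]$, and independent of $o$. Put $\omega_v=\omega(k_v)$ and $\xi_v=\Xi(P'(v),(k_{\gamma v})_{\gamma\in L})$. The law of $(\omega_o,(\xi_{\gamma o})_{\gamma\in K})$ is then as close as we like to that of $(\omega,(\xi\circ\gamma)_{\gamma\in K})$, so it is enough to prove the inequality in this finite model. Write $\xi_V=(\xi_v)_{v\in V}$ and $\omega_V=(\omega_v)_{v\in V}$. Since $\omega_o$ is independent of $o$,
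\[
\II\big(\omega_o;(\xi_{\gamma o})_{\gamma\in K}\big)\leq\II\big(\omega_o;(\xi_V,o)\big)=\frac1{|V|}\sum_{v\in V}\II(\omega_v;\xi_V).
\]
Since the $\omega_v$ are independent and entropy is concave,
\[
\sum_{v\in V}\II(\omega_v;\xi_V)\leq\II(\omega_V;\xi_V)\leq\sum_{v\in V}\HH(\xi_v)\leq|V|\,\HH(\xi_o).\qedhere
\]
\end{proof}

\subsection{Towers of random words}\label{sec: towers}

Fix $r\geq1$. Let $G$ be the free group with basis $g_1,\dots,g_r,u_1,\dots,u_{200}$, and let $U=\{u_1^{\pm1},\dots,u_{200}^{\pm1}\}$. Put
\[
W_n=\big(\{1,\dots,r\}\times U\big)^{5^n}\quad\text{ and }\quad W=\bigsqcup_{n\geq1}W_n.
\]
Let $\nu$ be the probability measure on $W$ which gives $W_n$ mass $2^{-n}$, spread uniformly. A word $w=(j_i,v_i)_{1\leq i\leq\ell}\in W$ determines elements of $G$ by
\[
w_0=1,\qquad w_i=g_{j_i}v_iw_{i-1},\qquad \overline w=w_\ell.
\]

In this subsection and the next, we are given a p.m.p.\ action of $G$ on $(Y,\mu)$, an ergodic relation $\cB$ on $Y$ such that $U\subseteq[\cB]$, and a map $\omega\colon Y\to W$ with law $\nu$.

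\begin{definition}
A \textbf{tower} consists of sets $Y=D_0\supseteq D_1\supseteq\cdots$ with $\mu(D_n)=2^{-n}$ and, writing $D_n'=D_{n-1}\setminus D_n$, of measure-preserving bijections
\[
\alpha_n\colon D_n'\to\omega\inv(W_n)\quad\text{ and }\quad\theta_n\colon D_n'\to D_n\qquad(n\geq1)
\]
such that for all $y\in D_n'$, the point $z=\alpha_n(y)$ satisfies
\begin{equation}\label{eq: tower}
(y,z)\in\cB\quad\text{ and }\quad\big(\overline{\omega(z)}\,z,\ \theta_n(y)\big)\in\cB.
\end{equation}
\end{definition}

The relation $\cC_n$ generated by $\theta_1,\dots,\theta_n$ has classes of size $2^n$, each meeting $D_n$ exactly once. We call the hyperfinite relation $\cC=\bigcup_n\cC_n$ the \textbf{relation of the tower}. It is contained in the relation generated by $\cB$ and $G$.

\begin{proposition}\label{prop: tower}
There is a tower whose relation is ergodic.
\end{proposition}

\begin{proof}
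Let $(A_n)_{n\geq1}$ list a countable dense subset of the measure algebra of $Y$, each set appearing infinitely often. Suppose the tower is built up to level $n-1$, where $\cC_0=\Delta$. Let $f$ be the average of $1_{A_n}$ over $\cC_{n-1}$-classes. It takes finitely many values $s$, with probabilities $m_s$, and it has the same distribution on $D_{n-1}$ as on $Y$.

Split $D_{n-1}$ into two halves $D_n$ and $D_n'$ on each of which $f$ has this distribution. Choose partitions $D_n'=\bigsqcup_{s,t}P_{s,t}$ and $D_n=\bigsqcup_{s,t}Q_{s,t}$ such that $f=s$ on $P_{s,t}$, $f=t$ on $Q_{s,t}$, and
\[
\mu(P_{s,t})=\mu(Q_{s,t})=2^{-n}m_sm_t.
\]
Let $\alpha_n\in[[\cB]]$ map $D_n'$ onto $\omega\inv(W_n)$. Cut $P_{s,t}$ into pieces $P_{s,t,w}$ according to the value $w\in W_n$ of $\omega\circ\alpha_n$, and cut $Q_{s,t}$ into pieces $Q_{s,t,w}$ of the same measures. On $P_{s,t,w}$, let $\theta_n$ be $\overline w\circ\alpha_n$ followed by an element of $[[\cB]]$ which maps $\overline w\,\alpha_n(P_{s,t,w})$ onto $Q_{s,t,w}$. Then \eqref{eq: tower} holds.

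The average of $1_{A_n}$ over $\cC_n$-classes is distributed as the mean of two independent copies of $f$, so its variance is half that of $f$. For any set $A$, the variance of the average of $1_A$ over $\cC_n$-classes is non-increasing in $n$. It thus tends to $0$ for a dense family of sets $A$, which implies that $\cC$ is ergodic.
\end{proof}

\subsection{A gap for the set of missing edges}

Consider the averaging operator $M\varphi(y)=\frac1{|U|}\sum_{v\in U}\varphi(vy)$ on $\mathrm L^2(Y,\mu)$. We now make two further assumptions:
\begin{enumerate}[(a)]
\item\label{item: Bernoulli} the $G$-space $Y$ has the form $Y_0\times[0,1]^G$, and $\omega(x,k)$ is a function of $k(1)$;
\item\label{item: gap} $M$ has norm at most $1/9$ on the functions of mean zero.
\end{enumerate}

\begin{proposition}\label{prop: gap}
There is $\delta_0>0$, depending only on $r$, with the following property. Assume \eqref{item: Bernoulli} and \eqref{item: gap}, and let $\cC$ be the relation of a tower. Let $\cS$ be a relation on $Y$ which contains $\cB$, and which contains $\cC\res A$ for some set $A$ with $\mu(Y\setminus A)\leq1/400$. Put
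\[
Z_j=Y\setminus A_{g_j}(\cS)\quad\text{ and }\quad\delta=\frac1r\sum_{j=1}^r\mu(Z_j).
\]
If $\delta<\delta_0$, then $\delta=0$.
\end{proposition}

\begin{proof}
Choose $\delta_0\leq1/20$ so small that
\begin{equation}\label{eq: delta0}
4\sqrt{r\,t^{-1/2}\,\hh(t)}<\frac1{200}\quad\text{ for all }t\in(0,\delta_0),
\end{equation}
and suppose that $0<\delta<\delta_0$. For $w=(j_i,v_i)_{i\leq\ell}\in W$ and $z\in Y$, call the index $i$ \emph{bad} if $v_iw_{i-1}z\in Z_{j_i}$, and let $N(w,z)$ be the number of bad indices. Since $U\subseteq[\cS]$, the index $i$ is bad iff $(w_{i-1}z,w_iz)\notin\cS$. Hence
\begin{equation}\label{eq: one bad}
N(w,z)=0\implies(z,\overline wz)\in\cS,\qquad N(w,z)=1\implies(z,\overline wz)\notin\cS.
\end{equation}
We first estimate $N$ when the word is independent of the starting point.

\begin{claim}
Let $w$ be uniform in $W_k$, let $z$ have law $\mu$ and be independent of $w$, and let $\ell=5^k$. Then $\PP(N\geq1)\leq\ell\delta$. If $\ell\delta\leq1/4$, then $\PP(N=1)\geq\ell\delta/2$.
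\end{claim}

\begin{cproof}
Each index is bad with probability $\delta$, so $\EE N=\ell\delta$, which gives the first inequality. Put
\[
f=\frac1r\sum_j1_{Z_j},\qquad f'=\frac1r\sum_j1_{g_jZ_j},\qquad K\varphi(y)=\frac1r\sum_j\varphi(g_jy).
\]
The functions $f$ and $f'$ have mean $\delta$ and squared norm at most $\delta$. The point $w_iz$ has law $\mu$ and is independent of $w$, and $i$ is bad iff $w_iz\in g_{j_i}Z_{j_i}$. For $i<i'$, whether $i'$ is bad depends only on $w_iz$ and on the letters after the $i$-th. Conditioning on $w_iz$ and using \eqref{item: gap}, we get
\[
\PP(i\text{ and }i'\text{ are bad})=\big\langle f',(MK)^{i'-i-1}Mf\big\rangle\leq\delta^2+9^{-(i'-i)}\delta.
\]
Summing over pairs gives $\EE\,N(N-1)\leq(\ell\delta)^2+\ell\delta/4$. Since $1_{\{N=1\}}\geq N-N(N-1)$, the second inequality follows.
\end{cproof}

We next compare this with the words actually used in the tower. Let $\xi=(1_{Z_j})_{j\leq r}$ and $\zeta=(\xi\circ\gamma)_{\gamma\in G}$. Note that $N(w,z)$ depends on $z$ only through $\zeta(z)$. By \eqref{item: Bernoulli}, Lemma~\ref{lem: information} and the concavity of $\hh$,
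\[
I:=\II(\omega;\zeta)\leq\HH(\xi)\leq r\,\hh(\delta).
\]
We have $I=\sum_{w\in W}\nu(w)d_w$, where $d_w\geq0$ is the divergence of the law of $\zeta$ given $\omega=w$ from the law of $\zeta$. Consider the law of $(\omega,\zeta)$ given $\omega\in W_k$. Its divergence from the product of the uniform measure on $W_k$ with the law of $\zeta$ equals $2^k\sum_{w\in W_k}\nu(w)d_w\leq2^kI$. By Pinsker's inequality, these two laws are at total variation distance at most $\sqrt{2^kI}$.

Let $q_k$ be the proportion of $y\in D_k'$ such that $(y,\theta_k(y))\notin\cS$. By \eqref{eq: tower} and the inclusion $\cB\subseteq\cS$, this is also the proportion of $z\in\omega\inv(W_k)$ such that $(z,\overline{\omega(z)}z)\notin\cS$. So \eqref{eq: one bad} and the claim yield
\begin{equation}\label{eq: qk}
\tfrac12\,5^k\delta-\sqrt{2^kI}\ \leq\ q_k\ \leq\ 5^k\delta+\sqrt{2^kI}\qquad\text{whenever }5^k\delta\leq\tfrac14.
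\end{equation}

We now use the hypothesis on $A$ to show that for all $n\geq1$,
\begin{equation}\label{eq: levels}
q_n\leq2\mu(Y\setminus A)+\sum_{k=1}^{n-1}q_k.
\end{equation}
Let $\rho_k(y)$ be the point of $D_k$ in the $\cC_k$-class of $y$. The map $\rho_{k-1}$ pushes $\mu$ to the normalized measure on $D_{k-1}$. Moreover $\rho_k(y)$ equals $\theta_k(\rho_{k-1}(y))$ if $\rho_{k-1}(y)\in D_k'$, and $\rho_{k-1}(y)$ otherwise. So $(\rho_{k-1}(y),\rho_k(y))\notin\cS$ on a set of measure $q_k/2$, and the set
\[
E=(Y\setminus A)\cup\{y\colon(y,\rho_{n-1}(y))\notin\cS\}
\]
has measure at most $\mu(Y\setminus A)+\frac12\sum_{k<n}q_k$. Pick $x$ uniformly in $D_n'$, and then pick $y$ and $y'$ uniformly in the $\cC_{n-1}$-classes of $x$ and $\theta_n(x)$ respectively. The laws of $y$ and $y'$ add up to $2\mu$, so with probability at least $1-2\mu(E)$ neither point is in $E$. In that case $(y,y')\in\cC\res A\subseteq\cS$, while $(x,y)$ and $(y',\theta_n(x))$ also lie in $\cS$, so that $(x,\theta_n(x))\in\cS$. This proves \eqref{eq: levels}.

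Finally, as $\delta<1/20$, there is $n\geq1$ such that $1/20<5^n\delta\leq1/4$. We have $\sum_{k<n}5^k\leq5^n/4$ and $\sum_{k\leq n}2^{k/2}\leq4\cdot2^{n/2}$, and also $2^n\leq5^{n/2}\leq\delta^{-1/2}$. Combining \eqref{eq: levels}, \eqref{eq: qk} and \eqref{eq: delta0}, we obtain
\[
\frac1{200}\geq2\mu(Y\setminus A)\geq\frac{5^n\delta}4-4\sqrt{2^nI}\geq\frac1{80}-4\sqrt{r\,\delta^{-1/2}\,\hh(\delta)}>\frac1{80}-\frac1{200},
\]
which is false.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm: main}
Let $\cR$ be an ergodic relation of finite cost on $(X,\mu)$. There are an ergodic class-bijective extension $\widetilde\cR$ of $\cR$ and a metrically isolated relation $\cE\supseteq\widetilde\cR$ such that $\cost(\cE)=\cost(\widetilde\cR)\leq\cost(\cR)$ and $\beta_n(\cE)=\beta_n(\cR)$ for all $n$.
\end{theorem}

\begin{proof}
Fix an ergodic hyperfinite $\cT\subseteq\cR$ and an integer $r>\cost(\cR)$. Take a graphing of $\cR$ of cost less than $r$. After adding restrictions of the identity and subdividing, it consists of $r$ families of partial bijections, each family having cost $1$. Composing on both sides with elements of $[[\cT]]$, we can arrange that in each family the domains partition $X$, and so do the ranges. So $\cR$ is generated by $\cT$ together with some $t_1,\dots,t_r\in[\cR]$.

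\medskip
\emph{The first amalgam.} Choose a free subgroup of $\Lambda$ with basis $c,a_1,\dots,a_r,u_1,\dots,u_{200}$. The element $c$ acts ergodically in the Bernoulli shift of $\Lambda$. By Dye's theorem, we can realize this shift on $X$ in such a way that $c$ generates $\cT$. Let $\cP_1$, on the space $X_1$, be the Bernoulli amalgam of $\cR$ and $\cR_\Lambda$ over $\cT$. Map the free group $G$ of Section~\ref{sec: towers} to $[\cR]*[\cR_\Lambda]$ by
\[
g_j\mapsto a_jt_ja_j,\qquad u_i\mapsto u_i.
\]

\begin{claim}
The group $G$ is in free position.
\end{claim}

\begin{cproof}
Let $\gamma\neq1$ be a reduced word in the basis of $G$. Expand it as a word in the $a_j$, $t_j$ and $u_i$, and follow the corresponding path from $x\in X$. Whenever a step $t_j^{\pm1}$ lies in $\cT$, replace it by the power of $c$ which has the same effect. This does not change the arrow $\gamma_x$. The remaining steps $t_j^{\pm1}$ cut the word into blocks, each of which is a word in $c$, the $a_j$ and the $u_i$.

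Erasing the letters $c^{\pm1}$ from a block leaves a non-empty subword of the word obtained from $\gamma$ by the substitution $g_j\mapsto a_j^2$, and this word is reduced. So no block represents an element of $\langle c\rangle$. Since $\Lambda$ acts freely, each block defines a step in $\cR_\Lambda\setminus\cT$. Thus $\gamma_x$ is represented by a non-empty alternating path with no step in $\cT$, and is not a unit.
\end{cproof}

By Lemma~\ref{lem: free position}, the $G$-space $X_1$ is $X\times[0,1]^G$, so in particular $G$ acts freely on it. Let $\omega\colon X_1\to W$ be a function of the coordinate $k(1)$ with law $\nu$. The lift $\cB_1$ of $\cR_\Lambda$ is ergodic, and $\cP_1$ is generated by $\cB_1$ and $g_1,\dots,g_r$. Proposition~\ref{prop: tower} gives a tower for $\cB_1$ and $\omega$ whose relation $\cC^1\subseteq\cP_1$ is ergodic.

\medskip
\emph{The second amalgam.} Let $\Lambda'$ be another copy of $\SL_3(\Z)$. Realize its Bernoulli shift on $X_1$ in such a way that some element of infinite order generates $\cC^1$. Let $\cE$, on the space $Y$, be the Bernoulli amalgam of $\cP_1$ and $\cR_{\Lambda'}$ over $\cC^1$. Denote by $\widetilde\cR,\widetilde\cT,\cB,\cP,\cC,\cB'$ the lifts to $Y$ of $\cR,\cT,\cB_1,\cP_1,\cC^1,\cR_{\Lambda'}$ respectively. They are all ergodic by Lemma~\ref{lem: free position}, and
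\[
\cP=\widetilde\cR*_{\widetilde\cT}\cB,\qquad\cE=\cP*_\cC\cB'.
\]
Two applications of Lemma~\ref{lem: invariants} give the statements about cost and $\ell^2$-Betti numbers.

The action of $G$, the map $\omega$ and the tower all lift to $Y$, and the relation of the lifted tower is $\cC$. Let us check the assumptions of Proposition~\ref{prop: gap} there. Since $G\leq[\cP_1]$ acts freely on $X_1$, Lemma~\ref{lem: free position} identifies the $G$-space $Y$ with $X\times[0,1]^G\times[0,1]^G$. The map $\omega$ depends only on the coordinate at $1$ of the middle factor, so \eqref{item: Bernoulli} holds. Applying the same lemma twice to $\Lambda$, we see that its action on $Y$ is a Bernoulli shift. The representation of $\langle U\rangle$ on functions of mean zero is therefore a multiple of the regular one. By Kesten's formula \cite{Kes}, the operator $M$ has norm $\sqrt{399}/200<1/9$ on this space, so \eqref{item: gap} holds.

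\medskip
\emph{Metric isolation.} Let $\cS_n\to\cE$. Lemma~\ref{lem: T}, applied to $\Lambda$ and to $\Lambda'$, gives sets $Y_n$ with $\mu(Y_n)\to1$ such that $\cS_n$ contains both $\cB\res Y_n$ and $\cB'\res Y_n$. Let $\cS_n'\supseteq\cB$ be given by Lemma~\ref{lem: window}. We have
\[
\cC\res Y_n\subseteq\cB'\res Y_n\subseteq\cS_n'\quad\text{ and }\quad\mu(A_{g_j}(\cS_n'))\to1\ \text{ for all }j\leq r.
\]
By Proposition~\ref{prop: gap}, for large $n$ all the $g_j$ belong to $[\cS_n']$. Then $\cS_n'$ contains $\cP$, and hence $\cC$. Since $\cC$ is an ergodic subequivalence relation of $\cB'$, the relation $\cB'$ is generated by $\cC$ and $\cB'\res Y_n$. So $\cS_n'=\cE$, and $\cS_n\res Y_n=\cE\res Y_n$.
\end{proof}

\begin{corollary}\label{cor: all costs}
For every real $c\geq1$, there is an ergodic non-approximable relation $\cE$ with $\cost(\cE)=1+\beta_1(\cE)=c$ and $\beta_n(\cE)=0$ for $n\neq1$. On the other hand, every ergodic relation of infinite cost is approximable.
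\end{corollary}

\begin{proof}
Take the Bernoulli shift of a free group of rank greater than $c$, keep the first generator and restrict the others, so as to get an ergodic treeable relation $\cR$ of cost $c$. By \cite{Gab02} we have $\beta_1(\cR)=c-1$, and its other $\ell^2$-Betti numbers vanish. Let $\cE$ be given by Theorem~\ref{thm: main}. Gaboriau's inequality \cite{Gab02} yields $c=1+\beta_1(\cE)\leq\cost(\cE)\leq c$.

An ergodic relation of infinite cost is an increasing union of ergodic relations of finite cost. This exhaustion is not trivial, because an ergodic subequivalence relation which agrees with the ambient relation on a non-null set is equal to it.
\end{proof}

\section{Two questions on rich ergodicity}\label{sec: rich}

In this section, $\cR_\Lambda$ is the orbit relation of the Bernoulli shift of $\Lambda$ on $X=[0,1]^\Lambda$. The relations $\cR_\Lambda\times\cQ$ and $\cR_\Lambda^\wr$ considered below contain the orbits of a free p.m.p.\ action of $\Lambda$, so they are not hyperfinite.

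\subsection{Approximable relations which are not richly ergodic}

\begin{theorem}\label{thm: product}
For every ergodic relation $\cQ$, the ergodic relation $\cR_\Lambda\times\cQ$ is not richly ergodic. It is approximable whenever $\cQ$ is.
\end{theorem}

\begin{proof}
Let $Y$ be the space of $\cQ$, and let $\mu$ be the product measure on $X\times Y$. If $(\cQ_n)$ is a non-trivial exhaustion of $\cQ$, then $(\cR_\Lambda\times\cQ_n)$ is a non-trivial exhaustion of the product, since a non-null subset of $X\times Y$ has a non-null section over some $x\in X$.

Let $\Lambda_0$ be a proper subgroup of finite index in $\Lambda$. It has property (T) and acts ergodically on $X$. Put $\cN=\cR_\Lambda\times\Delta$ and $\cM=\cR_{\Lambda_0}\times\Delta$. Split $Y$ into two non-null sets $Y_1$ and $Y_2$, let $\Omega_i=X\times Y_i$, and consider
\[
\cF=\cN\res\Omega_1\ \sqcup\ \cM\res\Omega_2.
\]
Suppose that $\cS_n\to\cF$, where each $\cS_n$ is ergodic. Apply Lemma~\ref{lem: T} to $\Lambda$ acting on $\Omega_1$ and to $\Lambda_0$ acting on $\Omega_2$. We get sets $A_n\subseteq\Omega_1$ and $B_n\subseteq\Omega_2$, with relative measures tending to $1$, such that $\cS_n$ contains $\cN\res A_n$ and $\cM\res B_n$.

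\begin{claim}
If $\mu(A_n)>0$, then $\cS_n$ contains $\cN\res B_n$.
\end{claim}

\begin{cproof}
Let $\Gamma$ be a countable group whose action generates $\cQ$. For $g\in\Lambda\times\Gamma$, let
\[
P_g=\{p\in B_n\colon gp\in A_n\text{ and }(p,gp)\in\cS_n\}.
\]
These sets cover $B_n$ because $\cS_n$ is ergodic. Since $g$ maps $\cN$-classes to $\cN$-classes and $\cN\res A_n\subseteq\cS_n$, we have $\cN\res P_g\subseteq\cS_n$.

As $\Lambda_0$ acts ergodically on $X$, every $\cM$-invariant set is $\cN$-invariant. So each $P_g$ has the same saturation under $\cM$ as under $\cN$. Now let $(p,q)\in\cN\res B_n$ and choose $g$ with $p\in P_g$. Then $q$ is $\cM$-equivalent to some $q'\in P_g$. We have $(p,q')\in\cN\res P_g$ and $(q',q)\in\cM\res B_n$, so $(p,q)\in\cS_n$.
\end{cproof}

Take $\gamma\in\Lambda\setminus\Lambda_0$. By the claim, $\mu(A_\gamma(\cS_n)\cap\Omega_2)\to\mu(\Omega_2)$. But $A_\gamma(\cF)\cap\Omega_2$ is null because $\Lambda$ acts freely. This contradicts $\cS_n\to\cF$, so $\cF$ is not a limit of ergodic subequivalence relations.
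\end{proof}

\begin{example}
Taking $\cQ$ hyperfinite gives Theorem~\ref{thmi: Dai}(i). One can also let $\cQ$ come from the Bernoulli shift of the free group of rank $2$, which is approximable: keep the first generator and restrict the second to larger and larger sets. The resulting example is then strongly ergodic, since both factors have spectral gap.
\end{example}

\subsection{Richly ergodic relations without strongly increasing exhaustions}

Let $\cR$ be a relation on $X$. Let $\cR^{(m)}$ be the relation on $X^m$ in which $x$ and $x'$ are equivalent iff there is a permutation $\sigma$ with $(x_{\sigma(i)},x_i')\in\cR$ for all $i<m$. The \textbf{wreath product} $\cR^\wr$ is the increasing union of the relations $\cR^{(m)}\times\Delta$ on $X^\N$. It preserves the product measure, and it is ergodic by the Hewitt--Savage zero-one law, whether or not $\cR$ is.

\begin{proposition}\label{prop: wreath rich}
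For every relation $\cR$, the wreath product $\cR^\wr$ is richly ergodic.
\end{proposition}

\begin{proof}
Write $\cE_m=\cR^{(m)}\times\Delta$. Say that $\cF\in\Sub(\cR^\wr)$ has \emph{level $m$} if $\cF=\cF_m\times\Delta$ for some $\cF_m\in\Sub(\cR^{(m)})$. It then also has level $m'$ for all $m'\geq m$.

We first show that relations of finite level are dense. Every $\cF$ is the limit of the $\cF\cap\cE_n$, so it suffices to approximate a relation $\cF\subseteq\cE_n$. Such a relation is given by a measurable map $(x_i)_{i\geq n}\mapsto\cF_{(x_i)}\in\Sub(\cR^{(n)})$. Since the target is separable and metrizable, this map is a limit in measure of maps which take finitely many values and depend on finitely many coordinates. The corresponding relations have finite level, and they converge to $\cF$ by Fubini's theorem.

Now let $\cF=\cF_m\times\Delta$ have level $m$. Cutting $\N$ into consecutive blocks of length $m$ identifies $X^\N$ with $(X^m)^\N$, and $\cS_m=(\cF_m)^\wr$ becomes an ergodic subequivalence relation of $\cR^\wr$. Let us check that
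\[
\cS_m\cap\cE_m=\cF.
\]
The coordinates of almost every $x\in X^\N$ are pairwise $\cR$-inequivalent, so its blocks are pairwise $\cF_m$-inequivalent. Suppose that $(x,x')\in\cS_m$ and that $x'$ agrees with $x$ outside the first block. The permutation of the blocks involved must then fix all blocks but the first, so it is trivial and $(x,x')\in\cF$. The other inclusion is clear.

This construction applies to all large $m$. Since the $\cE_m$ increase to $\cR^\wr$, we get $\cS_m\to\cF$.
\end{proof}

Recall that two relations are \textbf{freely independent} if there is no non-empty closed path whose steps lie alternately in one and the other, and whose consecutive points are distinct.

\begin{theorem}\label{thm: wreath}
The relation $\cR_\Lambda^\wr$ is richly ergodic and has no strongly increasing exhaustion.
\end{theorem}

\begin{proof}
Rich ergodicity is given by Proposition~\ref{prop: wreath rich}. Let $\Lambda^i$ be the copy of $\Lambda$ acting on the $i$-th coordinate. The relation $\cR_\Lambda^\wr$ comes from the group $\Gamma$ generated by the $\Lambda^i$ and the finitely supported permutations, and $\Gamma$ permutes the subgroups $\Lambda^i$ by conjugation.

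Let $(\cS_n)$ be an exhaustion of $\cR_\Lambda^\wr$. By Lemma~\ref{lem: T}, some $\cS=\cS_n$ contains $\cR_{\Lambda^0}\res A$ for a set $A$ of measure greater than $1/2$. Let $T\in[\cR_\Lambda^\wr]$ be ergodic, so that it has no fixed points. We show that $\cS$ is not freely independent from the orbit relation of $T$.

Choose a non-null set $P\subseteq A\cap T\inv A$ on which $T$ coincides with some $g\in\Gamma$, and let $i$ be such that $g\inv\Lambda^0g=\Lambda^i$. For $p,q\in P$, we have
\[
q\in\Lambda^0p\implies(p,q)\in\cS\qquad\text{ and }\qquad q\in\Lambda^ip\implies(Tp,Tq)\in\cS.
\]
By Poincar\'e recurrence, there is $\gamma\in\Lambda^0\setminus\{1\}$ such that $P'=P\cap\gamma\inv P$ is non-null. If $i=0$, take $p\in P'$ and consider the closed path
\[
p,\ \gamma p,\ T\gamma p,\ Tp,\ p.
\]
If $i\neq0$, recurrence also gives $\gamma'\in\Lambda^i\setminus\{1\}$ and a non-null set of $p\in P'$ with $\gamma'p\in P'$. The elements $\gamma$ and $\gamma'$ commute, and we consider the closed path
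\[
p,\ \gamma p,\ T\gamma p,\ T\gamma\gamma'p,\ \gamma\gamma'p,\ \gamma'p,\ T\gamma'p,\ Tp,\ p.
\]
In both cases the steps lie alternately in $\cS$ and in the orbit relation of $T$. Consecutive points are distinct because $\gamma$, $\gamma'$ and $T$ have no fixed points. So the exhaustion $(\cS_n)$ is not strongly increasing.
\end{proof}

\end{document}
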